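\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\inn}{\operatorname{neg}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\calF}{\mathcal F}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Beyond Factor Two for Correlation Clustering\\
with Capacities and Matroid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Capacitated correlation clustering, in which no cluster may exceed a given size, has been known to admit a constant-factor approximation since the factor six of Puleo and Milenkovic (2015). We give a deterministic polynomial-time $(20/11+\varepsilon)$-approximation; in particular, ratio $1.82$ is achievable. The same guarantee holds if every vertex has its own size bound, or if every cluster must be independent in an arbitrary matroid. These constraints therefore avoid the factor-two barrier that cannot-link constraints face under the Unique Games Conjecture.

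We solve the constrained cluster LP within a factor of $1+\varepsilon$, and show that its integrality gap is exactly two. To get past the gap, we combine its standard rounding with a second rounding that is compared partly with the integral optimum. The second rounding cuts the LP metric into blocks of small diameter, and then makes each block feasible by separating as few pairs as possible, regardless of their signs.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

An instance of correlation clustering~\cite{bbc} consists of a set $V$ of $n$ vertices, with every pair labeled either positive ($E^+$) or negative ($E^-$). For a partition $\calP$ of $V$, let $\cut(\calP)$ count the positive pairs that it separates, and let $\inn(\calP)$ count the negative pairs that it keeps together. The objective is to minimize
\[
 \cost(\calP)=\cut(\calP)+\inn(\calP).
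\]

In \emph{capacitated correlation clustering}, also called capacitated cluster editing, the input includes an integer $K\ge1$, and clusters may have at most $K$ vertices. We consider two generalizations. With \emph{individual capacities}, each vertex $v$ has a bound $K_v\ge1$ on the size of its own cluster. With a \emph{matroid constraint}, each cluster must be independent in a loopless matroid on $V$, given by an independence oracle. Uniform matroids give the capacitated problem. Laminar matroids add a quota for each of any number of colors; an example is record linkage with at most one record from each source in a cluster. We write $\OPT$ for the least cost of a feasible partition.

Puleo and Milenkovic~\cite{pm} obtained ratio $6$ for the capacitated problem, and Ji et al.~\cite{ji21} lowered it to $5.37$. Ma et al.~\cite{ma26} recently announced further improvements.\footnote{We have not been able to consult the ratios in~\cite{ma26}, and make no numerical comparison with that paper. We know of no earlier ratio below two that is valid for every $K$.} Without constraints, ratios below two have been known since 2022~\cite{cln}. Constraints can destroy such guarantees: if specified pairs may not share a cluster, then ratio $2-\varepsilon$ is NP-hard under the Unique Games Conjecture~\cite{adriaens,akv,caoxu}. We show that capacities and matroids do not create this barrier.

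\begin{restatable}{theorem}{mainresult}\label{thm:main}
For every fixed $\varepsilon>0$, correlation clustering with individual capacities, and correlation clustering with a matroid constraint, have deterministic polynomial-time $(20/11+\varepsilon)$-approximation algorithms.
\end{restatable}

The constraints are satisfied exactly, and the exponent of the running time depends only on $\varepsilon$. We do not determine the optimal ratio, and we have no reason to think that it is $20/11$.

The algorithms with the best ratios for the unconstrained problem use the cluster LP of Cao et al.~\cite{cao24}, which has a variable for each possible cluster. Constraints are added by deleting the variables of infeasible clusters. No analysis against this relaxation alone can prove Theorem~\ref{thm:main}.

\begin{restatable}{theorem}{gapresult}\label{thm:gap}
The cluster LP has integrality gap exactly two for capacitated correlation clustering. The same holds with individual capacities and with matroid constraints.
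\end{restatable}

\paragraph{Our techniques.}
The gap is caused by positive pairs of small LP distance. It already appears when all pairs are positive, so that the only task is to separate as few pairs as possible. That special case can be solved exactly. We use its solution to split the blocks of an auxiliary partition that ignores the constraints. An optimal solution also splits every block into feasible sets, and hence separates at least as many pairs inside the block as we do. The positive pairs of small distance that our splits separate are thus paid for once by $\OPT$, whereas the standard rounding charges them twice to the LP.

The auxiliary partition must preserve such pairs almost for free. We obtain it by \emph{Repulsion}, the recursive ball separation of Cao and Xu~\cite{caoxu}, with a potential adapted to this purpose and averaged over the radius.

\paragraph{Related work.}
For the unconstrained problem, rounding the metric LP gives ratio $2.06$~\cite{cmsy}. Stronger relaxations led to $1.994+\varepsilon$~\cite{cln}, $1.73+\varepsilon$~\cite{clln}, $1.485+\varepsilon$~\cite{cao24}, and $1.3865+\varepsilon$~\cite{gs}; a recent preprint~\cite{beyond} goes beyond the integrality gap of the unconstrained cluster LP. Their pivot steps may output sets that are not contained in any set of the LP solution, so they need not respect capacities. Taking the better of two roundings with complementary costs on pairs comes from~\cite{clln,cao24}. Il'ev et al.~\cite{ilev} studied bounded cluster sizes, and individual capacities appear in~\cite{ji19}.

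Garc\'ia-Soriano and Schohn~\cite{gs} solved the unconstrained cluster LP by approximate separation in the dual, and Cao et al.~\cite{cao25} gave a related cluster-finding subroutine. We also use approximate separation, with an oracle that accommodates the constraints. Its division into a case where additive error suffices and a nearly perfect case follows the approximation schemes for dense minimization problems~\cite{gg,ks}.

\section{Overview of techniques and main ideas}\label{sec:outline}

Let $\calF$ be the family of allowed clusters. It always contains all singletons and is closed under taking subsets. A \emph{profile} consists of disjoint sets $W_1,\ldots,W_r\subseteq V$ and integers $k_1,\ldots,k_r\ge0$. A set $S$ \emph{has} this profile if $S\subseteq\bigcup_iW_i$ and $|S\cap W_i|=k_i$ for every $i$. The algorithm accesses $\calF$ through two subroutines.

\begin{definition}\label{def:tractable}
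The family $\calF$ is \emph{tractable} if both of the following tasks can be performed in polynomial time.
\begin{enumerate}[label=(\roman*)]
\item Given a profile and rational vertex weights, find a maximum-weight member of $\calF$ with this profile, or report that none exists.
\item Given $B\subseteq V$, partition $B$ into members of $\calF$ so that the number of separated pairs, of either sign, is minimum. Denote this minimum by $\sigma(B)$.
\end{enumerate}
\end{definition}

\begin{restatable}{lemma}{tractable}\label{lem:tractable}
Matroid constraints and individual capacities define tractable families.
\end{restatable}

We write $e^+(S)$ and $e^-(S)$ for the numbers of positive and negative pairs inside $S$, and $e^+(A,B)$ for the number of positive pairs between disjoint sets. Let $e^\pm(v,S)$ count the pairs of the indicated sign from $v$ to $S\setminus\{v\}$. Put $d(v)=e^+(v,V)$, and let $N[v]$ consist of $v$ and its positive neighbors.

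\subsection{The cluster LP and its standard rounding}

Define the cost of a set $S\subseteq V$ by
\begin{equation}\label{eq:setcost}
\begin{aligned}
 c(S)&=\tfrac12e^+(S,V\setminus S)+e^-(S)\\
 &=\tfrac12\sum_{v\in S}d(v)-e^+(S)+e^-(S)
 =\tfrac12\sum_{v\in S}|N[v]\sd S|.
\end{aligned}
\end{equation}
Then $\cost(\calP)=\sum_{S\in\calP}c(S)$. The cluster LP has a variable $z_S$ for every nonempty $S\in\calF$:
\begin{equation}\label{eq:lp}
 \min\ \sum_Sc(S)z_S
 \qquad\text{subject to}\qquad
 \sum_{S\ni v}z_S=1\ \ (v\in V),\qquad z\ge0.
\end{equation}
For a feasible $z$, put $x_{uv}=1-\sum_{S\supseteq\{u,v\}}z_S$, so that $x_{uu}=0$. The sets containing exactly one of $u,v$ have total weight $2x_{uv}$. Consequently, $x$ satisfies the triangle inequality, and the objective value is
\[
 L=\sum_{uv\in E^+}x_{uv}+\sum_{uv\in E^-}(1-x_{uv}).
\]

The following rounding is due to Cao et al.~\cite{cao24} and is a form of the correlated sampling of Kleinberg and Tardos~\cite{kt}. It only outputs subsets of sets in the support of $z$, so it respects $\calF$.

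\begin{restatable}{lemma}{firstrounding}\label{lem:first}
Given a feasible solution $z$ by its support and values, one can find in polynomial time a feasible partition $\calP_1$ with
\[
 \cost(\calP_1)\le\sum_{uv\in E^+}\frac{2x_{uv}}{1+x_{uv}}
 +\sum_{uv\in E^-}\frac{1-x_{uv}}{1+x_{uv}}.
\]
\end{restatable}

\subsection{A rounding compared with the optimum}

The ratio in Lemma~\ref{lem:first} approaches two only on positive pairs of distance near zero. Our second rounding has an additive term $\OPT$, but its charge on such pairs is quadratic.

\begin{restatable}{lemma}{secondrounding}\label{lem:second}
If $\calF$ is tractable, then from $x$ one can find in polynomial time a feasible partition $\calP_2$ with
\[
 \cost(\calP_2)\le\OPT+\sum_{uv\in E^+}\frac{9x_{uv}^2}{1+x_{uv}}
 +\frac92\sum_{uv\in E^-}\frac{(1-x_{uv})(1+2x_{uv})}{1+x_{uv}}.
\]
\end{restatable}

\paragraph{Why the ratio is $20/11$.}
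Give the two bounds weights $9/11$ and $2/11$. A positive and a negative pair of distance $x$ then receive, respectively,
\[
 \frac{18}{11}\cdot\frac{x+x^2}{1+x}=\frac{18}{11}\,x
 \qquad\text{and}\qquad
 \frac9{11}\cdot\frac{(1-x)(2+2x)}{1+x}=\frac{18}{11}(1-x).
\]
Therefore
\begin{equation}\label{eq:combine}
 \min\{\cost(\calP_1),\cost(\calP_2)\}\le\frac{18}{11}L+\frac2{11}\OPT.
\end{equation}

\subsection{Solving the relaxation}

It remains to find a solution with $L$ close to $\OPT$.

\begin{restatable}{lemma}{solvelp}\label{lem:lp}
Fix a rational $\eta\in(0,1]$. If $\calF$ is tractable and $\OPT\ge1$, then a feasible solution of~\eqref{eq:lp} with polynomial support and $L\le(1+2\eta)\OPT$ can be found in deterministic polynomial time.
\end{restatable}

Dual separation asks for a set $S\in\calF$ whose total vertex price exceeds $c(S)$. The difficulty is that $c$ is quadratic, while Definition~\ref{def:tractable}(i) handles only linear objectives. We show that a suitable profile makes $c$ almost linear. If the target set has small cost, it is close to a neighborhood $N[u]$, and we expand $c$ around that neighborhood. Otherwise, we confine the target to a region of comparable size and use a weakly regular partition of the region. Figure~\ref{fig:outline} summarizes the algorithm.

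\begin{figure}[ht]
\centering
\begin{minipage}{.86\linewidth}
\hrule\medskip\small
\begin{enumerate}[label=\arabic*.,itemsep=1pt]
\item If a feasible partition of cost zero exists, return it.
\item Solve the cluster LP approximately, and compute the distances $x$.
\item Round the solution to $\calP_1$ by Lemma~\ref{lem:first}.
\item Choose $\theta\in[2/3,1]$ minimizing the quantity $R_\theta$ in~\eqref{eq:R}.
\item Use Repulsion to partition $V$ into blocks of diameter less than $\theta$.
\item Obtain $\calP_2$ by splitting each block as in Definition~\ref{def:tractable}(ii).
\item Return the cheaper of $\calP_1$ and $\calP_2$.
\end{enumerate}
\medskip\hrule
\end{minipage}
\caption{The algorithm for a tractable family.}
\label{fig:outline}
\end{figure}

\paragraph{Organization.}
Section~\ref{sec:families} implements the two subroutines, and Section~\ref{sec:lp} solves the LP. Section~\ref{sec:rounding} analyzes both roundings and proves Theorem~\ref{thm:main}. The integrality gap is determined in Section~\ref{sec:gap}, and Section~\ref{sec:conclusion} lists what remains open.

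\section{Matroids and capacities are tractable}\label{sec:families}

We use two classical algorithms for matroids given by independence oracles. Both run in polynomial time.
\begin{itemize}
\item \emph{Weighted intersection}~\cite[Chapter~41]{schrijver}. Given two matroids, weights, and an integer $k$, it finds a maximum-weight common independent set of size $k$, if there is one.
\item \emph{Partition augmentation}~\cite{edmonds}, \cite[Section~42.3]{schrijver}. Let $r_j$ be the largest size of a union of $j$ independent sets. Given $j$ disjoint independent sets of total size less than $r_j$, it finds $j$ disjoint independent sets in which one set is larger by one and the others have their former sizes.
\end{itemize}
The partition constructed below for matroids realizes the rank partition of Dias da Silva~\cite{dias}.

\tractable*
\begin{proof}
\emph{Matroids.}
The subsets of $\bigcup_iW_i$ with at most $k_i$ elements in each $W_i$ form a partition matroid. Task~(i) is weighted intersection with this matroid, for $k=\sum_ik_i$.

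For task~(ii), restrict the matroid to $B$ and put $m=|B|$. For $j=1,\ldots,m$, append an empty set to the current list and augment until the total size is $r_j$. No set shrinks, and the first $j-1$ sets cannot exceed their total size $r_{j-1}$. Their sizes therefore remain unchanged. Since there are no loops, we end with a partition of $B$ whose sizes satisfy $s_1+\cdots+s_j=r_j$ for every $j$.

Let $t_1\ge\cdots\ge t_m\ge t_{m+1}=0$ be the sizes in any other partition of $B$ into independent sets, padded with zeros. Then $t_1+\cdots+t_j\le r_j$, and summation by parts gives
\[
 \sum_i(s_i^2-t_i^2)\ge2\sum_it_i(s_i-t_i)
 =2\sum_{j=1}^m(t_j-t_{j+1})\sum_{i\le j}(s_i-t_i)\ge0.
\]
Our partition separates $(m^2-\sum_is_i^2)/2$ pairs, which is thus the minimum.

\emph{Individual capacities.}
For task~(i), discard the vertices with $K_v<\sum_ik_i$ and take the $k_i$ heaviest remaining vertices of each $W_i$, if there are enough.

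For task~(ii), sort $B$ by nonincreasing capacity. Consider a feasible partition with sizes $t_1\ge t_2\ge\cdots$. Its first $j$ clusters contain $t_1+\cdots+t_j$ vertices of capacity at least $t_j$. Hence cutting the sorted list into consecutive intervals of lengths $t_1,t_2,\ldots$ is also feasible, and it separates the same number of pairs. A best partition into feasible intervals is found by dynamic programming over prefixes.
\end{proof}

\section{Solving the constrained cluster LP}\label{sec:lp}

Throughout this section, $\calF$ is tractable and $\eta\in(0,1]$ is a fixed rational number. For prices $q\in\mathbb Q^V$, write $q(S)=\sum_{v\in S}q_v$. The dual of~\eqref{eq:lp} maximizes $q(V)$ subject to $q(S)\le c(S)$ for all $S\in\calF$. Prices may be negative.

\subsection{Approximate separation}

We need the weak regularity lemma of Frieze and Kannan~\cite{fk}, in the deterministic form of Dellamonica et al.~\cite{dkmrs}.

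\begin{lemma}[Weak regularity]\label{lem:fk}
For every fixed $\delta>0$, there are a constant $r(\delta)$ and a deterministic polynomial-time algorithm with the following property. Given a graph on a vertex set $W$, it finds a partition $W_1,\ldots,W_r$, with $r\le r(\delta)$, and numbers $p_{ij}$ such that
\[
 \Bigl|2e(S)-\sum_{i,j}p_{ij}|S\cap W_i||S\cap W_j|\Bigr|\le\delta|W|^2
 \qquad(S\subseteq W),
\]
where $e(S)$ is the number of edges inside $S$.
\end{lemma}

Call a set $S\in\calF$ \emph{overpriced} if $q(S)>(1+\eta)c(S)$. We first show that a minimal overpriced set is dense and can be localized.

\begin{lemma}[Localization]\label{lem:local}
Suppose $q_v\le d(v)/2$ for every $v$. Let $S^*$ be an inclusion-wise minimal overpriced set, and put $s=|S^*|$. There are $u_1,u_2\in S^*$ such that the sets
\[
 W_0=\{v\in N[u_1]\cup N[u_2]:d(v)+1\le4s/\eta\},\qquad
 W=\{v\in V:e^+(v,W_0)\ge s/4\}
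\]
satisfy $S^*\subseteq W$ and $|W|\le128s/\eta^2$.
\end{lemma}
\begin{proof}
Since $c(\{v\})=d(v)/2$, we have $s\ge2$. Fix $v\in S^*$, and put $w=e^+(v,S^*)-e^-(v,S^*)$. By~\eqref{eq:setcost},
\[
 c(S^*\setminus\{v\})=c(S^*)-d(v)/2+w.
\]
The set $S^*\setminus\{v\}$ belongs to $\calF$ and is not overpriced. Thus
\[
 (1+\eta)c(S^*)<q(S^*)\le(1+\eta)\bigl(c(S^*)-d(v)/2+w\bigr)+d(v)/2,
\]
that is, $\eta d(v)/2<(1+\eta)w$. In particular, $1\le w\le s-1$, and
\begin{equation}\label{eq:dense}
 e^+(v,S^*)=\frac{s-1+w}2\ge\frac s2,\qquad
 d(v)+1\le\frac{4(s-1)}\eta+1\le\frac{4s}\eta .
\end{equation}

Choose any $u_1\in S^*$. The set $T=S^*\setminus N[u_1]$ has fewer than $s/2$ vertices. Each of them has at least $s/2$ positive neighbors in $S^*$, so some $u_2\in S^*$ has at least $|T|/2$ positive neighbors in $T$. All vertices of $S^*$ satisfy the degree condition defining $W_0$. Hence $|S^*\setminus W_0|\le s/4$, and~\eqref{eq:dense} gives $S^*\subseteq W$.

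Finally, $|W_0|\le8s/\eta$ by~\eqref{eq:dense} applied to $u_1$ and $u_2$. Counting positive pairs incident to $W_0$ yields
\[
 |W|\cdot\frac s4\le\sum_{v\in W_0}d(v)\le\frac{32s^2}{\eta^2}.\qedhere
\]
\end{proof}

\begin{lemma}[Separation]\label{lem:oracle}
Given $q\in\mathbb Q^V$, one can in deterministic polynomial time either find $S\in\calF$ with $q(S)>c(S)$, or correctly report that no set is overpriced.
\end{lemma}
\begin{proof}
Define $g(S)=q(S)-c(S)$ for all $S\subseteq V$. We generate the following candidates, all in $\calF$.
\begin{enumerate}[label=(\alph*)]
\item Take every singleton.
\item For each $u\in V$, put $A=N[u]$ and $\gamma_v=g(A\cup\{v\})-g(A\setminus\{v\})$. For every profile with the two classes $A$ and $V\setminus A$, take a set of maximum $\gamma$-weight.
\item For each $s\in\{2,\ldots,n\}$ and $u_1,u_2\in V$, form $W$ as in Lemma~\ref{lem:local}. Apply Lemma~\ref{lem:fk} to the positive graph on $W$, with $\delta=2^{-18}\eta^6$. For every profile on the resulting classes, take a set of maximum weight for the weights $q_v-d(v)/2$.
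\end{enumerate}
There are $n^{O(r(\delta))}$ candidates, and each is found by Definition~\ref{def:tractable}(i). We return a candidate with $g(S)>0$ if there is one.

Suppose that an overpriced set exists and that no singleton has positive $g$-value. Let $S^*$ be a minimal overpriced set, and put $s=|S^*|$ and $c^*=c(S^*)$. Then $g(S^*)>\eta c^*$. We show that (b) or (c) succeeds.

\emph{Small cost: $c^*<\eta s^2/4$.}
By the last expression in~\eqref{eq:setcost}, some $u\in S^*$ has $t=|N[u]\sd S^*|\le2c^*/s$. Thus $t^2\le\eta c^*$. Put $A=N[u]$. As a function of the indicator vector of $S$, the value $g(S)$ is a multilinear quadratic polynomial whose quadratic coefficients are $\pm1$. Expanding it around $A$ gives
\[
 \bigl|g(S)-g(A)-\gamma(S)+\gamma(A)\bigr|\le\binom{|S\sd A|}2
 \qquad(S\subseteq V).
\]
Let $S$ be the candidate in (b) for this $u$ and the profile of $S^*$. Then $|S\sd A|=t$ and $\gamma(S)\ge\gamma(S^*)$, so
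\[
 g(S)\ge g(S^*)-2\binom t2\ge g(S^*)-\eta c^*>0.
\]

\emph{Large cost: $c^*\ge\eta s^2/4$.}
Take $u_1,u_2$ from Lemma~\ref{lem:local}. Then $S^*\subseteq W$ and $\delta|W|^2\le\eta^2s^2/16$. Let $S$ be the candidate in (c) with the profile of $S^*$. Both sets have size $s$. For any set $X$ of this size,
\[
 g(X)=\sum_{v\in X}\bigl(q_v-d(v)/2\bigr)-\binom s2+2e^+(X).
\]
The first sum is at least as large for $S$ as for $S^*$. By Lemma~\ref{lem:fk}, the last terms differ by at most $2\delta|W|^2$. Therefore
\[
 g(S)\ge g(S^*)-\frac{\eta^2s^2}8>\frac{\eta^2s^2}4-\frac{\eta^2s^2}8>0.\qedhere
\]
\end{proof}

\subsection{Recovering a primal solution}

We use the ellipsoid method in its standard oracle form~\cite[Chapter~6]{gls}. Suppose a procedure either accepts a rational query point or returns an inequality of polynomially bounded encoding length that the point violates. After polynomially many queries of polynomial size, the method either reaches an accepted point or stops, and in the latter case the returned inequalities have no common solution.

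\solvelp*
\begin{proof}
For each integer $j$ with $1\le j\le\binom n2$, run the ellipsoid method with the following procedure. If $q(V)<(1+2\eta)j$, return the inequality $q(V)\ge(1+2\eta)j$. Otherwise call Lemma~\ref{lem:oracle}. Return $q(S)\le c(S)$ if it finds a set $S$, and accept if it does not.

Collect all sets found in all runs, together with the singletons. Solve~\eqref{eq:lp} restricted to these polynomially many variables. The singletons make this LP feasible.

Consider the run with $j=\OPT$. If it accepted a point $q$, then summing $q(S)\le(1+\eta)c(S)$ over the clusters of an optimal partition would give
\[
 (1+2\eta)\OPT\le q(V)\le(1+\eta)\OPT,
\]
which is impossible. So the returned inequalities have no common solution. The dual of the restricted LP consequently has value less than $(1+2\eta)\OPT$, and by duality so does the restricted LP.
\end{proof}

\section{The two roundings and their cost}\label{sec:rounding}

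\subsection{Rounding by LP sets}

We include a deterministic proof of the bound from~\cite{cao24}.

\firstrounding*
\begin{proof}
Let $f_{uv}$ be the summand for $uv$ in the claimed bound. Maintain the set $U$ of unclustered vertices. For a set $S$ in the support of $z$, consider making $S\cap U$ a cluster. This decides all pairs within $U$ that meet $S$. Let $\xi(S)$ be the number of disagreements among these pairs minus their total $f$-value.

For a fixed pair $uv$, the sets containing exactly one endpoint have weight $2x_{uv}$, and the sets containing both have weight $1-x_{uv}$. Its contribution to $\sum_Sz_S\xi(S)$ is
\[
 2x_{uv}-(1+x_{uv})f_{uv}\quad\text{or}\quad(1-x_{uv})-(1+x_{uv})f_{uv},
\]
according as it is positive or negative. In both cases this is zero, so $\sum_Sz_S\xi(S)=0$.

Sets disjoint from $U$ have $\xi(S)=0$. Thus, while $U\ne\varnothing$, some set in the support meets $U$ and has $\xi(S)\le0$. Output $S\cap U\in\calF$, remove it from $U$, and repeat. Every pair is decided once, which proves the bound.
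\end{proof}

\subsection{Making blocks feasible}

The next lemma is the only place where a rounding is compared with the integral optimum.

\begin{lemma}[Splitting]\label{lem:split}
Let $\calQ$ be any partition of $V$, not necessarily feasible. Splitting every block of $\calQ$ as in Definition~\ref{def:tractable}(ii) gives a feasible partition of cost at most
\[
 \OPT+\cut(\calQ)+2\inn(\calQ).
\]
\end{lemma}
\begin{proof}
The splits separate $\sum_{B\in\calQ}\sigma(B)$ additional pairs, and they join none. The resulting cost is therefore at most
\[
 \cut(\calQ)+\inn(\calQ)+\sum_{B\in\calQ}\sigma(B).
\]
Let $\calP^*$ be an optimal feasible partition. Since $\calF$ is closed under subsets, the restriction of $\calP^*$ to a block $B$ is a partition into members of $\calF$. It separates at least $\sigma(B)$ pairs. At most $e^-(B)$ of them are negative, and the others are disagreements of $\calP^*$. No pair lies in two blocks, so $\sum_B\sigma(B)\le\OPT+\inn(\calQ)$.
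\end{proof}

\subsection{Constructing the blocks}

We now need a partition for which $\cut(\calQ)+2\inn(\calQ)$ is small. For $\theta\in[2/3,1]$, define
\begin{equation}\label{eq:R}
 b_\theta(t)=\max\{0,\,4t+1-2\theta\},\qquad
 R_\theta=\sum_{uv\in E^+}b_\theta(x_{uv})+2\,\bigl|\{uv\in E^-:x_{uv}<\theta\}\bigr|.
\end{equation}
The recursion in the next proof, and the grouping of its terms by induced paths, are those of Cao and Xu~\cite{caoxu}. We use a different potential, which vanishes on very close positive pairs and pays twice for a negative pair left inside a block.

\begin{lemma}[Repulsion]\label{lem:repulsion}
For every rational $\theta\in[2/3,1]$, one can find in polynomial time a partition $\calQ$ with $\cut(\calQ)+2\inn(\calQ)\le R_\theta$.
\end{lemma}
\begin{proof}
Say that $uv$ is \emph{near} if $x_{uv}<\theta$, and \emph{far} otherwise. Give potential $b_\theta(x_{uv})$ to a near positive pair, $2$ to a near negative pair, $1$ to a far positive pair, and $0$ to a far negative pair. Let $\Phi(S)$ be the total potential of the pairs inside $S$. Since $b_\theta(t)\ge1$ for $t\ge\theta$, we have $\Phi(V)\le R_\theta$.

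We show by induction on $|S|$ that every nonempty $S\subseteq V$ has a partition for which $\cut+2\inn$, counted inside $S$, is at most $\Phi(S)$. If all pairs in $S$ are near, the single block $S$ has this property.

Otherwise, let $h_{uv}$ be the cost of separating $uv$ minus its potential. A far pair has $h_{uv}=0$. A near pair has
\begin{equation}\label{eq:h}
 h_{uv}\le1-b_\theta(x_{uv})\le2\theta-4x_{uv}.
\end{equation}
The first inequality is an equality for positive pairs. For negative pairs, it follows from $h_{uv}=-2$ and $b_\theta(x_{uv})\le2\theta+1\le3$.

For $a\in S$, let $A_a=\{u\in S:x_{au}<\theta\}$, and put
\[
 \Delta_a=e^+(A_a,S\setminus A_a)+\Phi(A_a)+\Phi(S\setminus A_a)-\Phi(S)
 =\sum_{u\in A_a,\ v\in S\setminus A_a}h_{uv}.
\]
Only near pairs $uv$ contribute. For such a pair, $av$ is far, so $u\ne a$ and $au$ is near. Hence the terms of $\sum_a\Delta_a$ come from triples in which $au$ and $uv$ are near and $av$ is far. Each such triple contributes $h_{uv}$ to $\Delta_a$ and $h_{au}$ to $\Delta_v$. By~\eqref{eq:h} and the triangle inequality,
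\[
 h_{au}+h_{uv}\le4\theta-4(x_{au}+x_{uv})\le4\theta-4x_{av}\le0.
\]
It follows that $\sum_{a\in S}\Delta_a\le0$.

A vertex with $A_a=S$ has $\Delta_a=0$, while an endpoint of a far pair has $A_a\ne S$. We can thus choose $a$ with $A_a\ne S$ and $\Delta_a\le0$. Apply the induction hypothesis to the nonempty sets $A_a$ and $S\setminus A_a$. The inequality $\Delta_a\le0$ gives the claim for $S$. The construction makes fewer than $n$ splits in total and tries at most $n$ centers for each.
\end{proof}

It remains to choose the radius. A large radius makes positive pairs cheaper, but exposes more negative pairs.

\secondrounding*
\begin{proof}
Let $\theta$ be uniform in $[2/3,1]$. We bound the expected contribution to $R_\theta$ of a pair of distance $t\in[0,1]$.

\emph{Positive pairs.}
Integration gives
\[
 \E[b_\theta(t)]=
 \begin{cases}
  0,&t\le1/12,\\
  12(t-1/12)^2,&1/12\le t\le1/4,\\
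  4t-2/3,&t\ge1/4.
 \end{cases}
\]
In the middle range, $t-1/12\le2t/3$, so the value is at most $16t^2/3\le9t^2/(1+t)$. In the last range,
\[
 9t^2-(4t-2/3)(1+t)=5(t-1/3)^2+1/9>0.
\]
Thus $\E[b_\theta(t)]\le9t^2/(1+t)$ throughout.

\emph{Negative pairs.}
We claim that
\[
 2\,\Prob[\theta>t]=\min\{2,\,6(1-t)\}\le\frac92\cdot\frac{(1-t)(1+2t)}{1+t}.
\]
For $t\ge2/3$, this follows from $(1+2t)/(1+t)\ge7/5$. For $t\le2/3$, it is equivalent to $5+5t-18t^2\ge0$. This concave polynomial takes the values $5$ and $1/3$ at the ends of $[0,2/3]$, which proves the claim.

Consequently, $\E[R_\theta]$ is at most the total of the two sums in the statement. To choose $\theta$ deterministically, let $\Theta$ consist of $1$ and all distances $x_{uv}\ge2/3$. Raising any $\theta\in[2/3,1]$ to the smallest member of $\Theta$ that is at least $\theta$ preserves the set of near pairs and does not increase $b_\theta$. So $R_\theta$ attains its minimum on $\Theta$. Apply Lemma~\ref{lem:repulsion} at a minimizer, and then apply Lemma~\ref{lem:split}.
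\end{proof}

\subsection{Proof of the main theorem}

\mainresult*
\begin{proof}
The family of allowed clusters is tractable by Lemma~\ref{lem:tractable}. A feasible partition of cost zero exists exactly when every component of the positive graph is a clique and belongs to $\calF$. We test this directly and return the components if the test succeeds.

Otherwise $\OPT\ge1$. Apply Lemma~\ref{lem:lp} with a rational $0<\eta\le\min\{1,\varepsilon/4\}$, and compute $\calP_1$ and $\calP_2$ by Lemmas~\ref{lem:first} and~\ref{lem:second}. Both are feasible. By~\eqref{eq:combine}, the cheaper one has cost at most
\[
 \frac{18}{11}(1+2\eta)\OPT+\frac2{11}\OPT
 \le\Bigl(\frac{20}{11}+\varepsilon\Bigr)\OPT.
\]
For fixed $\varepsilon$, every step is deterministic and takes polynomial time.
\end{proof}

\section{The integrality gap}\label{sec:gap}

\gapresult*
\begin{proof}
Lemma~\ref{lem:first} gives $\OPT\le2L$ for every feasible LP solution and every family closed under subsets.

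For the lower bound, make all pairs positive and set $K=n-1$, where $n\ge2$. This constraint is a special case of both generalizations. Every feasible partition has at least two clusters, so it separates at least $n-1$ pairs. On the other hand, assign $z_S=1/(n-1)$ to each of the $n$ sets of size $n-1$. Each vertex lies in $n-1$ of them, so this solution is feasible. Each set has cost $(n-1)/2$, giving $L=n/2$. The ratio is at least $2-2/n$, which tends to two.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The optimal ratio for capacitated correlation clustering remains open. Taking $K=n$ shows that no ratio below $24/23$ is possible unless $\mathrm{NP}\subseteq\mathrm{BPP}$~\cite{cao24}, and Theorem~\ref{thm:main} gives $20/11+\varepsilon$. We do not know whether capacities make the problem any harder to approximate than its unconstrained version. One loss in our analysis is visible in Lemma~\ref{lem:split}: it charges all of $\OPT$, although only the optimal disagreements inside the blocks are used.

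\paragraph{Structured cannot-links.}
If the graph of cannot-link pairs is a disjoint union of cliques, then the allowed clusters form a partition matroid. Theorem~\ref{thm:main} therefore beats the factor two that is optimal for general cannot-links under the Unique Games Conjecture~\cite{caoxu}. It would be interesting to know which other classes of cannot-link graphs have this property.

\paragraph{Running time.}
Both roundings have running times independent of $\varepsilon$, apart from the size of the LP solution. The expensive step is the enumeration of profiles in Lemma~\ref{lem:oracle}, which takes time $n^{O(r(\delta))}$. A faster method for the constrained cluster LP, such as an extension of~\cite{cao25}, would immediately speed up the whole algorithm.

\end{document}
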